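\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
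\newcommand{\C}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PCA}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\tr}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ileq}{\leq_{\mathsf{I}}}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\liff}{\Leftrightarrow}

\title{Sheaves as quotients of oracle computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahman and Bauer proved that modalities form an adjoint retract of propositional containers, and that the equifoliate trees over a container cover the sheafification modally. We determine when the words ``propositional'' and ``modally'' can be removed. The adjoint retraction extends to all containers, ordered by instance reducibility, precisely when a weak choice principle holds. The right adjoint then takes each modality to a container whose equifoliate trees map onto the sheafification. Thus in every Grothendieck topos, and in every topos given by a tripos over sets, each sheafification monad is a quotient of a monad of equifoliate trees, and even of a free monad. In the effective topos one query with a numerical answer always suffices, while no finite set of answers does. Surjectivity for every container is equivalent to propositional choice. Finally, the unconditional statement is false: in some elementary topos with natural numbers, double negation sheafification is not a subquotient of any container functor.
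\end{abstract}

\section{Introduction}

An element of a sheafification may be pictured as the outcome of a computation that consults an oracle. Danel Ahman and Andrej Bauer~\cite{AB} support this picture with two theorems. The first is an adjoint retraction between propositional containers and modalities, which shows that every modality comes from an oracle~\cite[Thm.~3.15]{AB}. The second provides, for any container~$P$, a map $\delta_P$ from equifoliate computation trees to the sheafification, and shows that it is modally surjective~\cite[Thms.~4.21, 4.22]{AB}.

Each theorem has a restriction. The first concerns only oracles with proof-irrelevant answers. The second does not show that a given element has a computation. Indeed, the unit of sheafification is dense, so the trees that ask no queries already cover it modally. Call a container \emph{complete} when $\delta_P$ is surjective outright, at every type. We ask whether every modality is induced by a complete container, for that would make every sheafification a quotient of a type of oracle computations.

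In Section~\ref{sec:adjunction} we extend the adjoint retraction to containers whose answers lie in any fixed inhabited type. We then show that it extends to \emph{all} containers, ordered by instance reducibility, if, and only if, there is a type with a weak choice property, which we call a \emph{sampler} (Theorem~\ref{thm:adjunction}). If containers are instead ordered by the existence of morphisms, the extension implies excluded middle.

In Section~\ref{sec:sheaves} we compute the fibers of~$\delta_P$ and deduce that the extended right adjoint produces complete containers (Theorem~\ref{thm:main}). We prove that all containers are complete exactly when propositional choice holds (Theorem~\ref{thm:all}). We also show that no other uniform notion of computation tree does better: if a sheafification is a subquotient of any container functor, then its modality has a complete container (Theorem~\ref{thm:tfae}).

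Section~\ref{sec:models} applies these results to Grothendieck toposes and to toposes given by triposes over sets, where every Lawvere-Tierney topology turns out to have a complete container. In the effective topos the answers may be taken to be natural numbers. They cannot in general be taken from a finite set, however many queries are allowed (Theorem~\ref{thm:finite}), so non-propositional containers are needed.

In Section~\ref{sec:counterexample} we answer the unrestricted question negatively, already for the modality of the excluded middle oracle (Theorem~\ref{thm:counterexample}). Altogether we obtain the implications
\[
\begin{array}{c}\text{every container}\\ \text{is complete}\end{array}
\Longrightarrow
\begin{array}{c}\text{the adjunction extends}\\ \text{to all containers}\end{array}
\Longrightarrow
\begin{array}{c}\text{every modality has}\\ \text{a complete container.}\end{array}
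\]
Neither can be reversed, and the last statement is not valid in all toposes.

\section{Type-theoretic background}
\label{sec:background}

We use the type theory of~\cite[\S2]{AB}. It has inductive types, an impredicative proof-irrelevant $\Prop$ in which equality takes values, function and propositional extensionality, and definite description. All types belong to a fixed universe $\Type$ containing $\Prop$. Effective quotients are available as types of equivalence classes. We write $\tr{X}$ for the proposition that $X$ is inhabited, and existence is always meant propositionally.

Our arguments use the universe only to quantify over types. They therefore apply in any topos with natural numbers, where well-founded trees exist by~\cite{MP} and such quantifiers have their Kripke--Joyal meaning~\cite{Shulman}: a universal one ranges over all families in all contexts, and an existential one is witnessed on a cover. Functors are then understood to be indexed. When discussing models we work in ZFC.

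A \defemph{modality} is a monotone, inflationary, idempotent map $j : \Prop \to \Prop$, and $\Mod$ is the poset of modalities. A proposition $s$ is \defemph{stable} if $j\,s \lthen s$. In proving a stable proposition we may replace a hypothesis $j\,p$ with~$p$, which we call \defemph{arguing modally}. A type $F$ is \defemph{$j$-inhabited} if $j\tr{F}$.

A \defemph{container} is a family $P : A \to \Type$, with \defemph{queries} $a : A$ and \defemph{answers} $u : P\,a$. Its \defemph{oracle modality} $o_P$, written $o_{\tr{P}}$ in~\cite{AB}, takes $s$ to the least proposition $r$ such that
\begin{equation}\label{eq:prefixed}
s \lthen r \qquad\text{and}\qquad \forall a.\ (P\,a \to r) \lthen r.
\end{equation}
By~\cite[Prop.~3.6]{AB},
\begin{equation}\label{eq:forces}
o_P \leq j \quad\text{if, and only if, every $P\,a$ is $j$-inhabited.}
\end{equation}

Let $\eta : X \to L_j X$ be the $j$-sheafification, and $f^\dagger$ the extension along $\eta$ of a map $f$ into a sheaf. We use the standard facts~\cite[\S V.3]{MM} that equality on $L_j X$ is stable and that, for $x, y : X$ and $z : L_j X$,
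\begin{equation}\label{eq:unit}
\eta\,x = \eta\,y \liff j(x = y) \qquad\text{and}\qquad j(\exists x.\ \eta\,x = z).
\end{equation}

The type $\T_P X$ of \defemph{trees} has constructors $\leaf\,x$ for $x : X$, and $\node\,a\,\kappa$ for $a : A$ and $\kappa : P\,a \to \T_P X$. It is the free monad on~$P$. Following~\cite[\S4.2]{AB}, membership is defined by
\[
x \in \leaf\,y \liff o_P(x = y), \qquad x \in \node\,a\,\kappa \liff \forall u.\ x \in \kappa\,u.
\]
Every leaf is \defemph{equifoliate}, and $\node\,a\,\kappa$ is equifoliate when the trees $\kappa\,u$ are equifoliate and all have the same members. Equifoliate trees form a submonad $\E_P$ of~$\T_P$. For $j = o_P$, the descent map $\delta_P : \E_P X \to L_j X$ satisfies
\begin{equation}\label{eq:delta}
x \in t \liff \eta\,x = \delta_P\,t
\end{equation}
by~\cite[Lem.~4.14, Thm.~4.21]{AB}. It follows from~\eqref{eq:unit} that $\delta_P$ identifies two trees exactly when they have the same members.

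\section{Oracle modalities of general containers}
\label{sec:adjunction}

There are two natural preorders on the collection $\Cont$ of containers. For $P : A \to \Type$ and $Q : B \to \Type$, let
\[
P \leq Q \;:\liff\; \tr{\Pi(a : A).\,\Sigma(b : B).\,(Q\,b \to P\,a)},
\qquad
P \ileq Q \;:\liff\; \forall a.\,\exists b.\ \tr{Q\,b \to P\,a}.
\]
The first says that there is a container morphism from $P$ to~$Q$, and is the one used in~\cite[Thm.~3.15]{AB}. The second extends \defemph{instance reducibility}~\cite{Bauer} from predicates to containers. Clearly $P \leq Q$ implies $P \ileq Q$, which implies $o_P \leq o_Q$ by~\eqref{eq:forces}.

\subsection{Containers with answers in a given type}

A container $P$ \defemph{has answers in $S$} if there is a family of injections $P\,a \to S$. Every container has answers in some type, namely $\Sigma(a : A).\,P\,a$, and those with answers in $\one$ are the propositional ones. Given a modality~$j$, let $p^S_j$ be the container whose queries are the $j$-inhabited subtypes $D \subseteq S$, and whose answers to $D$ are the elements of~$D$.

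The case $S = \one$ of the next proposition is the theorem of Ahman and Bauer, and their argument carries over.

\begin{proposition}\label{prop:bounded}
Let $S$ be inhabited. On containers with answers in~$S$, under either preorder, $p^S$ is a right adjoint and a section of~$o$.
\end{proposition}

\begin{proof}
Write $Q = p^S_j$. We have $o_Q \leq j$ by~\eqref{eq:forces}. If $j\,s$, then $D = \{x : S \mid s\}$ is a query of $Q$ and $\tr{D} \liff s$, so $o_Q\,s$. Hence $o_Q = j$, and $P \ileq Q$ implies $o_P \leq j$.

Conversely, suppose $P$ has answers in $S$ and $o_P \leq j$. The image $D_a$ of $P\,a \to S$ is $j$-inhabited, and the inverse maps $D_a \to P\,a$ witness $P \leq Q$.
\end{proof}

\subsection{The adjunction for all containers}

\begin{definition}
A \defemph{sample} of a type $F$ from $S$ is a subtype $D \subseteq S$ with a map $D \to F$, such that $\tr{F} \lthen \tr{D}$. The type $S$ is a \defemph{sampler} if for every type there exists a sample from~$S$. It is a \defemph{uniform sampler} if for every family of types there exists a family of samples from~$S$.
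\end{definition}

A sampler is inhabited, as we see by taking $F = \one$.

\begin{example}
The unit type is a sampler exactly when $\tr{\,\tr{F} \to F\,}$ holds for all~$F$. This is \defemph{propositional choice}~\cite{KECA}, a consequence of excluded middle.
\end{example}

\begin{example}\label{exa:wisc}
The axiom WISC, in its indexed form~\cite[Def.~4.1]{FPS}, yields a sampler. Applied to the family of all propositions, it gives a family of types $E_c$ such that for every $F$ there are $c$ and a map $E_c \to F$ whose composite with $F \to \tr{F}$ is surjective. The sum of the $E_c$ is a sampler.
\end{example}

\begin{theorem}\label{thm:adjunction}
\leavevmode
\begin{enumerate}
\item The map $o : (\Cont, \ileq) \to \Mod$ has a right adjoint if, and only if, there is a sampler.
\item The map $o : (\Cont, \leq) \to \Mod$ has a right adjoint if, and only if, there is a uniform sampler. This implies excluded middle.
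\end{enumerate}
In each case $p^S$ is a right adjoint and a section, for any sampler $S$ of the stated kind.
\end{theorem}

\begin{proof}
Let $S$ be a sampler. By Proposition~\ref{prop:bounded}, $p^S$ is a section of~$o$, so $P \ileq p^S_j$ implies $o_P \leq j$. Conversely, if $o_P \leq j$ then the domain $D$ of any sample $D \to P\,a$ is $j$-inhabited, and so is a query of $p^S_j$. Thus $P \ileq p^S_j$. If $S$ is uniform, a family of samples gives $P \leq p^S_j$.

Suppose there is a right adjoint for~$\ileq$. For $q : \Prop$, let $R_q : B_q \to \Type$ be its value at the open modality $s \mapsto (q \lthen s)$. The counit and~\eqref{eq:forces} give $q \lthen \tr{R_q\,b}$ for all~$b$. Put
\[
S := \Sigma(q : \Prop).\,\Sigma(b : B_q).\,R_q\,b.
\]
Given $F$, take $q := \tr{F}$. By~\eqref{eq:forces} and adjointness, the container with a single query and answer type $F$ is instance reducible to~$R_q$. So there are $b$ and a map $R_q\,b \to F$. As $R_q\,b$ embeds in~$S$, this is a sample.

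Suppose there is a right adjoint for~$\leq$, and let $R : B \to \Type$ be its value at the identity modality. Every $R\,b$ is inhabited. Put $S := \Sigma(b : B).\,R\,b$. Given $F : I \to \Type$, its restriction to $I' := \{i \mid \tr{F\,i}\}$ induces the identity modality. Hence there are $t : I' \to B$ and a family of maps $R(t\,i) \to F\,i$. For all $i : I$, these define samples of $F\,i$ with domains $\{(b, u) : S \mid i \in I' \land b = t\,i\}$.

Finally, let $S$ be a uniform sampler and $q : \Prop$. Let $I$ be the quotient of $S \to \Prop$ by the equivalence relation $k = k' \lor q$. Sampling the equivalence classes gives a family of partial maps $g_i$ from $S$ to $S \to \Prop$, where $g_i$ has inhabited domain and takes values in the class $i : I$. Put $g := g_{[\emptyset]}$ and
\[
d := \{s : S \mid g\,s \text{ is defined and } s \notin g\,s\}.
\]
By Cantor's argument $d$ is not a value of~$g$. Take any value $k$ of $g_{[d]}$, so that $k = d$ or~$q$. In the first case $\neg q$ holds, because $q$ would imply $[d] = [\emptyset]$ and make $d$ a value of~$g$.
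\end{proof}

\section{Sheaves as quotients of equifoliate trees}
\label{sec:sheaves}

\begin{definition}
A container $P$ is \defemph{complete} if $\delta_P : \E_P X \to L_{o_P} X$ is surjective for every type~$X$. It is \defemph{complete for $j$} if in addition $o_P = j$.
\end{definition}

When $P$ is complete for~$j$, the sheafification $L_j X$ is the quotient of $\E_P X$ by the relation of having the same members. To find out when this happens we compute the fibers of~$\delta_P$.

\subsection{The fibers of the descent map}

Fix $P$ and write $j = o_P$. The \defemph{paths} through a tree are given by
\[
\Path(\leaf\,x) := \one, \qquad \Path(\node\,a\,\kappa) := \Sigma(u : P\,a).\,\Path(\kappa\,u).
\]
They can be coded as lists of query-answer pairs, so no universe is needed to define them. The \defemph{value} $\val\,\pi$ of a path is the label of the leaf at which it ends.

\begin{lemma}\label{lem:paths}
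For every $t : \T_P X$:
\begin{enumerate}
\item $\Path\,t$ is $j$-inhabited,
\item $x \in t$ if, and only if, $j(x = \val\,\pi)$ for all paths $\pi$ through $t$,
\item $t$ is equifoliate if, and only if, $j(\val\,\pi = \val\,\pi')$ for all paths $\pi, \pi'$ through~$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each claim is proved by induction and is clear for leaves, so let $t = \node\,a\,\kappa$. For (1) we argue modally, obtaining first an answer $u : P\,a$ by~\eqref{eq:forces} and then a path through~$\kappa\,u$. Claim (2) follows by unfolding the definitions.

For (3), suppose $t$ is equifoliate and take paths $(u, \pi)$ and $(v, \pi')$. The induction hypothesis and (2) give $\val\,\pi \in \kappa\,u$. Hence $\val\,\pi \in \kappa\,v$, and so $j(\val\,\pi = \val\,\pi')$.

Conversely, suppose that any two values of paths through $t$ are modally equal. The subtrees are equifoliate by the induction hypothesis. Given $x \in \kappa\,u$ and a path $\pi'$ through $\kappa\,v$, we must show $j(x = \val\,\pi')$. Arguing modally, (1) provides a path $\pi$ through $\kappa\,u$. Then $j(x = \val\,\pi)$ and $j(\val\,\pi = \val\,\pi')$, which suffices.
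\end{proof}

For $z : L_j X$ write $X_z := \{x : X \mid \eta\,x = z\}$.

\begin{proposition}\label{prop:fibers}
A tree $t : \T_P X$ is equifoliate with $\delta_P\,t = z$ if, and only if, the values of all its paths lie in~$X_z$. Consequently
\[
\E_P X \;\cong\; \Sigma(z : L_j X).\,\T_P(X_z),
\]
and $\delta_P$ corresponds to the first projection.
\end{proposition}

\begin{proof}
If $t$ is equifoliate then $\val\,\pi \in t$ for every path~$\pi$, by Lemma~\ref{lem:paths}, so $\eta(\val\,\pi) = \delta_P\,t$ by~\eqref{eq:delta}. Conversely, suppose all values lie in~$X_z$. Any two are modally equal by~\eqref{eq:unit}, so $t$ is equifoliate. To prove the stable proposition $\delta_P\,t = z$ we may assume a path~$\pi$, and then both sides equal $\eta(\val\,\pi)$. Finally, structural recursion identifies the trees whose values lie in a subtype with the trees over that subtype.
\end{proof}

\begin{corollary}\label{cor:monad}
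The map $\delta_P : \E_P \to L_j$ is a morphism of monads.
\end{corollary}

\begin{proof}
Clearly $\delta_P(\leaf\,x) = \eta\,x$. Let $t : \E_P X$ and $f : X \to \E_P Y$. Every value $y$ of $\bind\,f\,t$ is a value of $f\,x$ for some value $x$ of~$t$, so $\eta\,y = \delta_P(f\,x) = (\delta_P \circ f)^\dagger(\delta_P\,t)$. By Proposition~\ref{prop:fibers} the right-hand side equals $\delta_P(\bind\,f\,t)$.
\end{proof}

A type $F$ is \defemph{$j$-connected} if it is $j$-inhabited and $j(x = y)$ for all $x, y : F$. By~\eqref{eq:unit}, every $X_z$ is $j$-connected. If $F$ is $j$-connected then $L_j F$ is a singleton. Indeed, arguing modally with~\eqref{eq:unit} shows that any two of its elements are equal. Hence $\eta$ factors through the $j$-dense proposition $\tr{F}$, and the sheaf property provides an element.

\begin{corollary}\label{cor:criterion}
A container $P$ is complete if, and only if, $\T_P F$ is inhabited for every $o_P$-connected type~$F$.
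\end{corollary}

\begin{proof}
If $P$ is complete, lift the element of $L_j F$ to a tree. For the converse, apply the hypothesis to $X_z$ and use Proposition~\ref{prop:fibers}.
\end{proof}

\subsection{Complete containers}

We can now strengthen both theorems of Ahman and Bauer at once.

\begin{theorem}\label{thm:main}
Let $S$ be a sampler. The right adjoint section $p^S$ of $o : (\Cont, \ileq) \to \Mod$ takes every modality $j$ to a container that is complete for~$j$. Thus $\delta : \E_{p^S_j} \to L_j$ is a surjective morphism of monads. Moreover, every element of $L_j X$ is the image of a tree that asks a single query.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:adjunction} and Corollary~\ref{cor:monad}, only the last claim needs proof. Given $z : L_j X$, take a sample $g : D \to X_z$. Since $X_z$ is $j$-inhabited, so is~$D$, which is therefore a query. By Proposition~\ref{prop:fibers}, the tree $\node\,D\,(\leaf \circ g)$ is equifoliate and descends to~$z$.
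\end{proof}

Theorem~\ref{thm:main} chooses the container to suit the modality. For a container given in advance there is a simple sufficient condition, whose antecedents we discuss in Section~\ref{sec:related}.

\begin{lemma}\label{lem:projective}
If $(P\,a \to \tr{Y}) \lthen \tr{P\,a \to Y}$ for all queries $a$ and types~$Y$, then $P$ is complete.
\end{lemma}

\begin{proof}
For any $F$, the proposition $r := \tr{\T_P F}$ satisfies~\eqref{eq:prefixed} with $s := \tr{F}$. The first condition is witnessed by $\leaf$. For the second, the hypothesis turns $P\,a \to r$ into some $\kappa : P\,a \to \T_P F$, and we form $\node\,a\,\kappa$. Thus $o_P\tr{F} \lthen \tr{\T_P F}$, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:all}
Every container is complete if, and only if, propositional choice holds.
\end{theorem}

\begin{proof}
Propositional choice provides a map $\tr{Y} \to Y$, so Lemma~\ref{lem:projective} applies to every container.

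Conversely, given $F$, define a container with queries $\{*\} + F$ by $P\,{*} := \tr{F}$ and $P\,y := \zero$ for $y : F$. Then $o_P \bot$ holds: arguing modally, the query $*$ provides some $y : F$, and the query $y$ provides an element of~$\zero$. So $\zero$ is $o_P$-connected, and $\T_P \zero$ is inhabited by Corollary~\ref{cor:criterion}. Define $h : \T_P \zero \to (\tr{F} \to F)$ recursively by
\[
h\,(\node\,{*}\,\kappa)\,w := h\,(\kappa\,w)\,w, \qquad h\,(\node\,y\,\kappa)\,w := y.
\]
There is no case for leaves. It follows that $\tr{F} \to F$ is inhabited.
\end{proof}

\subsection{Other notions of computation tree}

One might hope to avoid choice by changing the trees or the condition imposed on them. This is impossible. A \defemph{container functor} is one of the form $X \mapsto \Sigma(a : A).\,(P\,a \to X)$. A \defemph{subquotient} of a functor is the codomain of a natural surjection from one of its subfunctors.

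\begin{theorem}\label{thm:tfae}
For a modality $j$, the following are equivalent:
\begin{enumerate}
\item Some container is complete for $j$.
\item The functor $L_j$ is a subquotient of a container functor.
\item There is a container $Q$ with $j$-inhabited answer types, such that every $j$-connected type admits a map from some $Q\,b$.
\item There is a container $R$, complete for $j$, all of whose trees are equifoliate. In particular, the monad $L_j$ is a quotient of the free monad $\T_R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2), because $\E_P$ is a subfunctor of $\T_P X \cong \Sigma(t : \T_P \one).\,(\Path\,t \to X)$ and $\delta_P$ is natural by Corollary~\ref{cor:monad}.

Assume (2). Let $H$ be a subfunctor of the container functor of~$P$, and $\theta : H \to L_j$ a natural surjection. Let $Q$ be the restriction of $P$ to the queries with $j$-inhabited answer types. If $F$ is $j$-connected then $L_j F$ is inhabited, so there is some $(a, f)$ in $H F$, where $f : P\,a \to F$. To obtain (3) it remains to show $j\tr{P\,a}$.

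Let $Y$ be the quotient of $\{0, 1\}$ in which $[0] = [1]$ is equivalent to $\tr{P\,a}$, and let $c_i : F \to Y$ be constant at~$[i]$. Then $c_0 \circ f = c_1 \circ f$, since any argument of these maps witnesses $\tr{P\,a}$. The map $L_j c_i$ is constant at $\eta[i]$, so naturality gives
\[
\eta[0] = \theta(a, c_0 \circ f) = \theta(a, c_1 \circ f) = \eta[1].
\]
By~\eqref{eq:unit} this is $j\tr{P\,a}$.

Assume (3). A query of $R$ is a query $b$ of~$Q$ together with an equivalence relation $\sim$ on $Q\,b$ such that $j(u \sim v)$ for all $u, v$. Its answer type is $Q\,b/{\sim}$, which is $j$-connected, so $o_R \leq j$. A map from $Q\,b$ to a $j$-connected type factors through the quotient by its kernel. Hence every $j$-connected $F$ admits a map from an answer type of~$R$, and so $\T_R F$ is inhabited. Taking for $F$ a proposition $s$ with $j\,s$, the same map shows $o_R\,s$. Thus $o_R = j$, and $R$ is complete by Corollary~\ref{cor:criterion}.

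We show by induction that every tree satisfies the condition of Lemma~\ref{lem:paths}(3). Given paths $(u, \pi)$ and $(v, \pi')$ through a node with subtrees~$\kappa$, we have $j(u = v)$. Arguing modally we may assume $u = v$, and apply the induction hypothesis to $\kappa\,u$. This proves (4), which obviously implies~(1).
\end{proof}

\section{Complete containers in Grothendieck and realizability toposes}
\label{sec:models}

WISC is known to be preserved by sheaf and realizability constructions~\cite{BM}, so Example~\ref{exa:wisc} suggests where samplers are to be found. We construct them explicitly, by one argument that also covers arbitrary triposes.

\begin{theorem}\label{thm:toposes}
Every Grothendieck topos, and every topos obtained from a tripos over $\Set$, has a sampler. Hence in such a topos every Lawvere-Tierney topology has a complete container, and its sheafification monad is a quotient of the free monad on a container.
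\end{theorem}

\begin{proof}
In both cases there are a finite-limit preserving functor $\Delta$ from $\Set$ to the topos, an object~$B$, a set~$W$, and a subobject $\sigma$ of $B \times B \times \Delta W$ such that:
\begin{enumerate}
\item[(a)] every object is a quotient of a subobject of some $B \times \Delta X$,
\item[(b)] every subobject of $B \times B \times \Delta X$ is the pullback of $\sigma$ along the map induced by some function $X \to W$.
\end{enumerate}
In a Grothendieck topos, take the constant sheaf functor for $\Delta$, the coproduct of a generating set for~$B$, and the set of subobjects of $B \times B$ for~$W$. For a tripos, take the constant objects functor, $B = 1$, and the generic predicate~\cite{HJP,vO}.

We claim that $B \times \Delta W$ is a sampler. Consider a family $F \to I$. After passing to a cover we may assume $I \subseteq B \times \Delta J$. Cover $F$ by a subobject $Y$ of $B \times \Delta X$, with $X$ non-empty. The graph of $Y \to I$ embeds $Y$ in $B \times \Delta J \times B \times \Delta X$. By (b) there is $c : J \times X \to W$ such that, internally,
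\[
Y = \{(b, i, b', x) \mid \sigma(b, b', \Delta c\,(i, x))\}.
\]
Using choice in $\Set$, pick $h : J \times W \to X$ such that $c(i, h(i, c(i, x))) = c(i, x)$ for all $i$ and~$x$. For $(b, i) \in I$, let
\[
D := \{(b', w) : B \times \Delta W \mid (b, i, b', \Delta h\,(i, w)) \in Y\}.
\]
Through $Y \to F$, this maps to the fiber of $F$ over $(b, i)$. If that fiber is inhabited, then there is $(b, i, b', x) \in Y$, and $(b', \Delta c\,(i, x)) \in D$. So we have a sample. The remaining claims follow from Theorem~\ref{thm:main} and the construction of $R$ in Theorem~\ref{thm:tfae}.
\end{proof}

\subsection{Realizers as answers}

In a relative realizability topos $\mathsf{RT}(\PCA, \PCA')$ we can be more concrete. We use the standard facts that partitioned assemblies are projective, are closed under finite limits, and cover all objects~\cite{Bauer,vO}. By~\cite[Thm.~5.2]{AB}, every topology is the oracle modality of a predicate $P : X \to \mathcal{P}\PCA$ on a partitioned assembly $(X, \rho)$. Let $\widehat{P}$ be the container given by the projection to $X$ from the partitioned assembly $\{(x, d) \mid d \in P\,x\}$, in which $(x, d)$ is realized by $\pair{\rho\,x, d}$. Its propositional truncation is~$P$, so it induces the same topology.

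\begin{theorem}\label{thm:realizability}
In $\mathsf{RT}(\PCA, \PCA')$ every container $\widehat{P}$ is complete. Every map from a partitioned assembly to $L_{o_P} Y$ therefore lifts to $\E_{\widehat{P}} Y$. Moreover, the object of realizers $\mathbf{A} = (\PCA, \mathrm{id})$ is a sampler.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:projective} for a query $a : I \to X$ and a family $Y \to I$. Passing to a cover, we may assume that $I$ is a partitioned assembly. The pullback $Z \to I$ of $\widehat{P}$ along $a$ is then a partitioned assembly too. The assumption $\widehat{P}\,a \to \tr{Y}$ says that $Z \times_I Y \to Z$ is epi. It splits because $Z$ is projective, which gives a map $Z \to Y$ over~$I$. So $\widehat{P}$ is complete, and the lifting claim follows by projectivity.

For the last claim, consider $F \to I$ with $I$ partitioned. Cover $F$ by a partitioned assembly $(Y, \rho_Y)$, and let $q : Y \to I$ be the composite. Give the set $D := \{(q\,y, \rho_Y\,y) \mid y \in Y\}$ the realizers inherited from $I \times \mathbf{A}$. The evident surjection $Y \to D$ is a morphism over~$I$, and any set-theoretic section of it is tracked by the second projection. Thus $D \to Y \to F$ is a family of samples.
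\end{proof}

\subsection{Finitely many answers do not suffice}

In the effective topos $\mathbf{A}$ is the natural numbers object. By Theorem~\ref{thm:main}, every element of every sheafification is then computed by a single query with answers in~$\NN$. The type $\NN$ cannot be replaced with a finite one, even if we allow trees of any depth.

\begin{theorem}\label{thm:finite}
There is a topology $j$ on the effective topos such that, for every~$k$, no container with answers in $\{0, \dots, k-1\}$ is complete for~$j$. In particular, no propositional container is complete for~$j$.
\end{theorem}

\begin{proof}
Let $V := \NN \sqcup \{\star_0, \star_1\}$. For $\alpha \in V^\NN$ define sets $M_\alpha(m) \subseteq \NN$ by
\[
\begin{array}{lll}
M_\alpha(2i) = \{x\}, & M_\alpha(2i+1) = \emptyset & \text{if } \alpha_i = x \in \NN,\\
M_\alpha(2i) = \NN, & M_\alpha(2i+1) = \{b\} & \text{if } \alpha_i = \star_b.
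\end{array}
\]
Let $j_\alpha$ be the oracle modality of the predicate $M_\alpha$ on the partitioned assembly of those $m \in \NN$ for which $M_\alpha(m) \neq \emptyset$. We show that $j_\alpha$ has the required property for comeager many~$\alpha$, where $V$ is discrete.

By~\cite[(5.1)]{AB}, if $s$ has the set of realizers~$U$, then the realizers of $j_\alpha\,s$ are generated by two rules. The number $\pair{0, u}$ is one when $u \in U$. The number $\pair{1, \pair{m, c}}$ is one when $M_\alpha(m) \neq \emptyset$ and $c \cdot d$ is one for every $d \in M_\alpha(m)$. Call $u$ an \emph{$\alpha$-output} of $r$ if $\pair{0, u}$ can be reached from $r$ by finitely many steps of the form $\pair{1, \pair{m, c}} \mapsto c \cdot d$ with $d \in M_\alpha(m)$. By induction, the $\alpha$-outputs of a realizer of $j_\alpha\,s$ form a non-empty subset of~$U$.

\emph{A consequence of completeness.} We first reason internally, reading $x \in M_\alpha(m)$ as a $\neg\neg$-stable predicate. Let $F_i$ be the quotient of $\{x : \NN \mid x \in M_\alpha(2i)\}$ by the equivalence relation
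\[
x = y \;\lor\; \exists b.\ b \in M_\alpha(2i+1).
\]
The query $2i$ shows that $F_i$ is $j_\alpha$-inhabited. If two distinct numbers belong to $M_\alpha(2i)$, then $2i+1$ is a query, and an answer to it identifies them. So $F_i$ is $j_\alpha$-connected.

Suppose a container with answers in $\{0, \dots, k-1\}$ is complete for~$j_\alpha$. By Corollary~\ref{cor:criterion}, for every $i$ there is a tree over~$F_i$. A path through it is determined by its list of answers, which we code by a number. By induction on trees, it is not not the case that the lengths of paths are bounded: at a node we may, under double negation, decide which of the $k$ possible answers occur and take bounds for the corresponding subtrees. As there are finitely many lists of each length, the same holds for the codes of paths.

Let $R(n, x)$ state that $x \in M_\alpha(2i)$ and that $n$ codes a path with value~$[x]$. Using Lemma~\ref{lem:paths}(1), we have shown that for every $i$ there is a relation $R$ on $\NN$ such that
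\begin{gather*}
j_\alpha(\exists n, x.\ R(n, x)), \qquad \neg\neg \exists m.\,\forall n, x.\ (R(n, x) \lthen n < m),\\
\forall n, x.\ R(n, x) \lthen x \in M_\alpha(2i),\\
\forall n, x, y.\ R(n, x) \land R(n, y) \land x \neq y \lthen \exists b.\ b \in M_\alpha(2i+1).
\end{gather*}

In the effective topos, a relation on $\NN$ is represented by a map $\NN^2 \to \mathcal{P}\NN$, and existential quantification over relations is interpreted by union~\cite[\S3.1]{vO}. The realizers of $\exists n, x.\,R(n, x)$ are the triples $\pair{n, x, c}$ with $c \in R(n, x)$. A realizer of the above statement thus yields numbers $e$ and $e'$ such that, for all~$i$, the value $e \cdot i$ is defined and the set $O_\alpha(i)$ of its $\alpha$-outputs satisfies:
\begin{enumerate}
\item[(a)] $O_\alpha(i)$ is a non-empty set of triples $\pair{n, x, c}$, in which only finitely many $n$ occur,
\item[(b)] if $\pair{n, x, c} \in O_\alpha(i)$ then $x \in M_\alpha(2i)$,
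\item[(c)] if $\pair{n, x, c}, \pair{n, y, c'} \in O_\alpha(i)$ and $x \neq y$, then $e' \cdot \pair{i, n, x, y, c, c'}$ is defined and belongs to $M_\alpha(2i+1)$.
\end{enumerate}

\emph{A category argument.} Fix $e$ and~$e'$, and let $W$ be the set of $\alpha$ satisfying these conditions for all~$i$. There are countably many pairs $(e, e')$, so it suffices to show that $W$ is meager. Being an $\alpha$-output is an open condition on~$\alpha$, hence $W$ is Borel. If it is not meager, then it is comeager in a non-empty basic open set~$Z$. Let $i$ be a coordinate that $Z$ does not constrain. For each $v \in V$ the map $\alpha \mapsto \alpha[i := v]$ from $Z$ to $Z$ is continuous and open, so it pulls meager sets back to meager sets. Since $V$ is countable, there is $\alpha$ such that $\alpha[i := v] \in W$ for \emph{all} $v \in V$.

For each $x \in \NN$, (a) and (b) provide a triple $\pair{n_x, x, c_x} \in O_{\alpha[i := x]}(i)$. We have $M_{\alpha[i := x]}(m) \subseteq M_{\alpha[i := \star_b]}(m)$ for all $m$ and both~$b$, so all these triples belong to both sets $O_{\alpha[i := \star_b]}(i)$. By (a) there are $x \neq y$ with $n_x = n_y$. By (c), the number $e' \cdot \pair{i, n_x, x, y, c_x, c_y}$ equals both $0$ and~$1$, a contradiction.
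\end{proof}

\section{A modality without a complete container}
\label{sec:counterexample}

We now build a topos with so many symmetries that each object is left fixed by most of them. Let $\lambda$ be an uncountable strong limit cardinal, such as $\beth_\omega$, and let $G$ be an $\mathbb{F}_2$-vector space of dimension~$\lambda$. The category $\C$ has objects $0, 1, 2, \dots$, called \defemph{stages}. The object $0$ is initial, $\C(m, n) = G$ for $1 \leq m \leq n$ with addition as composition, and there are no other arrows. A functor $X : \C \to \Set$ amounts to a sequence of $G$-sets and equivariant maps
\[
X_0 \to X_1 \to X_2 \to \cdots
\]
in which $G$ acts trivially on~$X_0$. Call $X$ \defemph{small} if $\coprod_n X_n$ has cardinality below~$\lambda$, and let $\mathcal{S}$ be the full subcategory of small functors.

\begin{lemma}\label{lem:topos}
The category $\mathcal{S}$ is a topos with natural numbers, and its inclusion in $[\C, \Set]$ is logical. Every inhabited object of $\mathcal{S}$ has a global element.
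\end{lemma}

\begin{proof}
Small functors are closed under finite limits, and the constant functor $\NN$ is small. Any two arrows $m \to n$ differ by an automorphism of~$n$. Hence a cosieve on $m$ is either empty or consists of all arrows from $m$ to the stages from some $n$ onward. So each $\Omega_m$ is countable, and $\Omega$ is small.

An element of $(Y^X)_m$ is a natural family of maps $X_n \to Y_n$ indexed by the arrows $m \to n$. For the same reason, it is determined by one such map for each $n \geq m$. If an infinite $\mu < \lambda$ bounds the sizes of $X$ and~$Y$, then $2^\mu < \lambda$ bounds the size of~$Y^X$.

Finally, if $X \to 1$ is epi then $X_0$ has an element, which is a global element because $0$ is initial.
\end{proof}

\begin{lemma}\label{lem:kernel}
For every small $X$, the subspace $N_X \subseteq G$ of elements that act trivially on all $X_n$ is infinite-dimensional.
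\end{lemma}

\begin{proof}
The quotient $G/N_X$ embeds in the permutation group of $\coprod_n X_n$, whose cardinality is below $\lambda = |G|$.
\end{proof}

\begin{theorem}\label{thm:counterexample}
In $\mathcal{S}$ no container is complete for double negation, and $\neg\neg$-sheafification is not a subquotient of a container functor.
\end{theorem}

\begin{proof}
We show that condition (3) of Theorem~\ref{thm:tfae} is not valid. If it were, then by Lemma~\ref{lem:topos} it would have a global witness, that is, a map $Q \to B$ of small functors.

Let $K$ be an $\mathbb{F}_2$-vector space with basis $e_0, e_1, \dots$, and let $K_n$ be the span of $e_0, \dots, e_{n-1}$. By Lemma~\ref{lem:kernel} there is a linear map $\varphi : G \to K$ with $\varphi(N_Q) = K$. Consider the small functor
\[
F := (\emptyset \to K/K_1 \to K/K_2 \to \cdots),
\]
on which $g \in G$ acts as translation by $\varphi(g)$. By the description of cosieves, $\neg\neg s$ holds at a stage exactly when $s$ holds from some later stage onward. Now $F$ is inhabited from stage~$1$ onward, and any two elements of $F_n$ eventually become equal because $K = \bigcup_n K_n$. So $F$ is $\neg\neg$-connected.

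By condition (3) the object $\Sigma(b : B).\,(Q\,b \to F)$ is inhabited, and so has a global element. This consists of $b : 1 \to B$ and a natural map $f$ to $F$ from the fiber $Q\,b$, which is a subfunctor of~$Q$. Since $Q\,b$ is $\neg\neg$-inhabited, it has an element $u$ at some stage $n \geq 1$. The group $N_Q$ fixes~$u$, and hence also $f\,u \in K/K_n$. But some element of $N_Q$ acts on $K/K_n$ as translation by~$e_n$, which has no fixed point.
\end{proof}

Double negation is the modality of the excluded middle oracle~\cite[Ex.~3.8]{AB}. In $\mathcal{S}$ it is also the modality of a traditional oracle, one that decides a predicate on~$\NN$. To see this, let $U\,n$ be true from stage $n$ onward. Then $U\,n \lor \neg U\,n$ is equivalent to $U\,n$, and $\neg\neg s$ is equivalent to $\exists n.\,(U\,n \lthen s)$.

\begin{remark}
The failure is not caused by the absence of universes. Suppose $\lambda$ is inaccessible, with infinitely many inaccessibles above it. In the usual model of type theory in $[\C, \Set]$, with universes lifted from these larger inaccessibles~\cite{HS}, shrink the lowest universe to the families whose values have cardinality below~$\lambda$. It still contains $\Omega$ and~$\NN$, and is closed under subtypes, dependent sums and, by the count in Lemma~\ref{lem:topos}, dependent products. Hence it is also closed under inductive types. Its elements at stage~$0$ are small functors, so the same proof applies with this universe as $\Type$.
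\end{remark}

A shorter version of the model separates completeness from the existence of the extended adjunction.

\begin{proposition}\label{prop:separation}
There is a topos with natural numbers in which every modality has a complete container, but which has no sampler.
\end{proposition}

\begin{proof}
Keep only the stages $0$ and~$1$. Lemmas~\ref{lem:topos} and~\ref{lem:kernel} remain true. Given a small~$S$, choose a linear $\varphi : G \to \mathbb{F}_2$ that is non-zero on~$N_S$, and let $G$ act on $F := (\emptyset \to \mathbb{F}_2)$ by translation through~$\varphi$. If $S$ were a sampler, there would be a global sample $D \to F$ with $D \subseteq S$ and $D_1 \neq \emptyset$. This is impossible, as $N_S$ fixes the elements of $D_1$ but no element of~$F_1$.

Next we check that, internally, every modality is open or closed. At stage~$1$ this follows from excluded middle. A modality at stage~$0$ is determined by a nucleus on the three-element chain~$\Omega_0$, because $\Omega_0 \to \Omega_1$ is surjective. There are four such nuclei: the three open ones, and the closed one for the middle element.

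Both kinds satisfy Theorem~\ref{thm:tfae}(3). If $j\,s = (q \lthen s)$, then every $j$-connected type admits a map from $q$ by definite description, so one query with answer type $q$ suffices. If $j\,s = q \lor s$, then a $j$-connected $F$ satisfies $\tr{F} \lor q$, so we take the queries $\one + q$ with answer types $\one$ and~$\zero$, respectively.
\end{proof}

\section{Related and further work}
\label{sec:related}

The closest work is that of Danel Ahman and Andrej Bauer~\cite{AB}, to whom the adjunction for propositional containers, equifoliate trees, and the map $\delta_P$ are due. They point out that lifting to trees should need some choice. To our recollection, an early preprint of their paper announced a lifting result for projective containers. Mark Damuni Williams~\cite{Williams} describes the sheafification of propositions for modalities presented by projective types, and considers the large presentation by all $j$-inhabited types. We therefore claim no novelty for Lemma~\ref{lem:projective}. Williams's large presentation would be complete for trivial reasons, and the issue in the present paper is whether a presentation of the same size as the types being sheafified can be complete.

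Martin Baillon, Assia Mahboubi, and Pierre-Marie P\'edrot~\cite{BMP} present sheafification as a quotient-inductive type. Marcelo Fiore, Andrew Pitts, and S.~C.~Steenkamp~\cite{FPS} use WISC to construct quotient-inductive types in general, and Benno van den Berg and Ieke Moerdijk~\cite{BM} study the stability of that axiom. In Theorem~\ref{thm:counterexample} the quotient-inductive type exists, since every topos has sheafification, but it has no uniform presentation as a quotient of trees. Our use of a very large group follows the idea behind David Michael Roberts's topos in which WISC fails~\cite{Roberts}. A failure of WISC is not enough for our purposes, as Proposition~\ref{prop:separation} shows.

Propositional choice is studied by Nicolai Kraus, Mart\'in Escard\'o, Thierry Coquand, and Thorsten Altenkirch~\cite{KECA}. Uniform samplers are a variant of Andreas Blass's small violations of choice~\cite{Blass}, and our derivation of excluded middle from them combines Radu Diaconescu's quotient~\cite{Diaconescu} with diagonalization. Single-query equifoliate trees are an internal counterpart of locally compatible families. These give a known one-step construction of the associated sheaf on a site, which we recall from a note by Sergio Yuhjtman.

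The oracle interpretation of topologies in realizability has been developed by Takayuki Kihara~\cite{Kihara}, and recently by Akihito Kajikawa, Masamori Kaku, Takayuki Kihara, and Satoshi Nakata~\cite{KKKN} for modified realizability. These works use computation trees to describe the action of a topology on propositions. Rinta Yamada~\cite{Yamada} characterizes sheaves in the effective topos by means of evidenced frames. Theorems~\ref{thm:toposes} and~\ref{thm:realizability} describe the sheafification of every object by computation trees.

The proof of Theorem~\ref{thm:toposes} uses choice in the metatheory. We do not know whether ZF proves that every topology on a Grothendieck topos has a complete container.

\section{Conclusion}

In Grothendieck and realizability toposes, the elements of a sheafification are equivalence classes of oracle computations for a suitable oracle. The oracle is supplied by a right adjoint to the oracle modality construction on all containers, and in general its answers must be proof-relevant. In an arbitrary topos there may be no suitable oracle, and then no other uniform presentation by trees exists either. The modal qualification in the covering theorem of Ahman and Bauer is thus unavoidable at their level of generality.

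\end{document}
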